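# Shrink-and-correct: Exactly safe transfer estimation for the Lasso and other convex penalized estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transfer estimator is safe if its expected quadratic error never exceeds that of the estimator built from the target data alone. Safe methods are available when the target estimator is unpenalized, whereas high-dimensional methods protect only a rate of convergence. We determine when exact safe transfer is possible for penalized least squares with Gaussian noise. For every design and every coercive convex penalty, one of two things happens. Either the target estimator is a posterior mean, and no safe estimator can use external information. Or a shrink-and-correct estimator has uniformly smaller error, for all target parameters and all source populations, and also satisfies an oracle inequality with leading constant one against the best source. The Lasso always falls in the second case. With the usual tuning, the remainder in the oracle inequality is of order $\log^2p$ for every design and of order $\log p$ for typical random designs. The latter order cannot be improved. All results hold in finite samples. Extensions cover competition with arbitrary transfer procedures and out-of-sample error when $p>n$.

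## 1 Introduction

External studies can sharpen estimation in a target population, but they can also bias it. An investigator who cannot verify that the populations are alike needs a method that is *safe*: whatever the sources are, its expected error should be no larger than that of the target-only estimator.

For unpenalized estimators, Stein shrinkage gives such methods. Green and Strawderman (1991) treated normal means. The dShrink estimator of Wang and Lin (2026) handles general summary statistics, and Jing et al. (2026) developed a sequential version of covariance-aware shrinkage for several sources. All of these start from a target estimator that is normal or asymptotically normal.

In high dimensions the target estimator is usually the Lasso or a relative, and the guarantees are weaker. Li, Cai and Li (2022) found the minimax rate for transfer in sparse regression, and guarded against poor sources by aggregation on a split sample. Tian and Feng (2023), Li, Cai and Duan (2023) and Xu et al. (2026) also give protection at the level of rates. Wang and Lin (2026) observe that preserving a rate does not prevent an increase in error. They close by asking for a high-dimensional method with a provable error reduction.

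The Lasso is a demanding benchmark. Its error near the origin is almost zero, so a safe competitor has almost nothing to spend there on mistaken borrowing. Moreover, no Lipschitz estimator can be shown to dominate it by a pointwise comparison of unbiased risk estimates (Section 2.2).

In this paper, we answer the question for the Gaussian linear model with known noise level. Consider unit noise variance, any design $X$ whose longest column has norm one, and the Lasso $\hat\beta_{\mathcal T}$ with penalty level proportional to $\sqrt{\log(2p)}$. Given external estimates $b_1,\dots,b_K$, we construct $\hat\beta_{\rm sc}$ such that
$$
E\|X(\hat\beta_{\rm sc}-\beta)\|^2<E\|X(\hat\beta_{\mathcal T}-\beta)\|^2
$$
and
$$
\{E\|X(\hat\beta_{\rm sc}-\beta)\|^2\}^{1/2}\le \{E\min_k\|X(b_k-\beta)\|^2\}^{1/2}+C\{\kappa\log(2pK)\}^{1/2}.
$$
Both inequalities hold for every $\beta\in\mathbb R^p$ and every distribution of the sources. They need no sparsity, eigenvalue or sample size condition. The factor $\kappa$ is at most $8\log(4p)$, and it is bounded for typical random designs under the usual tuning. An accurate source can therefore reduce an error of order $s\log p$, for an $s$-sparse signal, to order $\log p$, while an inaccurate source does no harm.

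This is a case of a dichotomy that holds for all coercive convex penalties. Regard the exponential of minus the optimal value of the penalized criterion as a density in the data. Safe transfer is possible exactly when this density is not a Gaussian location mixture. Its distance from the mixtures enters the cost of safety only logarithmically.

Section 2 gives the set-up. Section 3 presents the estimator, the dichotomy, and upper and lower bounds on the cost of safety. Section 4 contains two extensions, and Section 5 discusses limitations. Proofs are in the Supplementary Material.

## 2 Set-up and classical ideas

### 2.1 Problem setup

The target data are $Y\sim N(X\beta,\sigma^2I_n)$, where $X$ is a fixed $n\times p$ matrix of rank $d\ge1$ with columns $x_1,\dots,x_p$. We assume that $\sigma$ is known and set $\sigma=1$. The source data are independent of $Y$ and have an arbitrary distribution. They supply candidate vectors $b_1,\dots,b_K\in\mathbb R^p$.

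We use orthonormal coordinates on the column space of $X$. Then $X$ is a $d\times p$ matrix of full row rank, and the projection of $Y$ is
$$
y=\theta+Z,\qquad \theta=X\beta,\qquad Z\sim N(0,I_d).
$$
This reduction requires only the summary statistics $X^\top X$ and $X^\top Y$. We write $P_\theta$ and $E_\theta$ for the law of $y$ and its expectation, $\phi$ for the standard normal density, and $\bar\Phi$ for the univariate normal tail. Unless stated otherwise, $C$ is a universal constant that may change between appearances.

The error of an estimator $\tilde\beta$ is
$$
\mathcal E(\tilde\beta)=E\|\tilde\beta-\beta\|_H^2,\qquad \langle u,v\rangle_H=u^\top Hv .
$$
Until Section 4.2, $H=X^\top AX$ for a symmetric matrix $A$ with $a_0I\preceq A\preceq I$ and $a_0>0$. The choice $A=I$ gives the prediction error. If $X$ has full column rank, every positive definite $H$ has this form up to scale.

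The target-only estimator $\hat\beta_{\mathcal T}$ is a measurable minimizer in
$$
M(y)=\min_b\left\{\tfrac12\|y-Xb\|^2+\mathrm{pen}(b)\right\},
$$
where $\mathrm{pen}$ is closed, proper and convex, and $\mathrm{pen}(b)\to\infty$ as $\|b\|\to\infty$. An estimator $\tilde\beta$ is **safe** if $\mathcal E(\tilde\beta)\le\mathcal E(\hat\beta_{\mathcal T})$ for every $\beta$ and every source distribution.

Let $\mu(y)=X\hat\beta_{\mathcal T}$ be the fit and $r(y)=y-\mu(y)$ the residual. We use standard facts about proximal maps (Moreau, 1965). The function $M$ is convex and $\nabla M=r$. Both $\mu$ and $r$ are 1-Lipschitz. The Jacobian $J=\nabla\mu$ exists almost everywhere, is symmetric, and satisfies $0\preceq J\preceq I$.

Since $M$ is convex and coercive, there are $c_1\in(0,1]$ and $c_2\ge0$ with
$$
M(y)-M(0)\ge c_1\|y\|-c_2 .\tag{1}
$$
Put $D=(c_2+d)/c_1$, and define the probability density
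$$
m(y)=e^{-M(y)}\Big/\int e^{-M}.
$$
We call $m$ a *Gaussian mixture* if $m(y)=\int\phi(y-\theta)\,\pi(d\theta)$ for a probability measure $\pi$.

### 2.2 The unbiased risk argument does not extend

The classical way to prove safety is to show that Stein's (1981) unbiased estimate of the risk difference is nonpositive. For a competing fit $\mu+v$, with $v$ Lipschitz in $y$, this estimate is
$$
\|v\|_A^2+2\,\mathrm{div}(Av)-2\langle v,r\rangle_A .
$$
Because $\nabla m=-rm$, integration by parts shows that its integral against $m$ is $\int\|v\|_A^2\,dm$. It is therefore nonpositive everywhere only if $v=0$. The same obstruction is known for the positive-part James–Stein estimator (Brown, 1988; Shao and Strawderman, 1994).

## 3 Safe transfer using the shrink-and-correct estimator

### 3.1 The estimator

*Shrinkage step.* Fix $\epsilon\in(0,1]$, and define
$$
L=2\log(40Kd^3/\epsilon),\qquad \nu=\mathrm{tr}(AJ),\qquad f_k=\mu-Xb_k,
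$$
$$
w_k=3\{L(\|f_k\|_A^2+2\nu+4L)\}^{1/2}.\tag{2}
$$
For the Lasso with $A=I$, the statistic $\nu$ is the usual estimate of the degrees of freedom. Let $\hat k$ minimize $\|y-Xb_k\|_A$, and set
$$
\hat a=\left[\frac{\nu-\langle r,f_{\hat k}\rangle_A-w_{\hat k}}{\|f_{\hat k}\|_A^2}\right]_0^1,\qquad
\hat\beta_{\rm s}=(1-\hat a)\hat\beta_{\mathcal T}+\hat a\,b_{\hat k}.\tag{3}
$$
Here $[\,\cdot\,]_0^1$ is truncation to $[0,1]$, and $\hat a=0$ if $f_{\hat k}=0$.

Our bounds involve the error of the best source and a ratio of degrees of freedom to risk:
$$
\mathcal E_{\mathcal S}=E\min_k\|b_k-\beta\|_H^2,\qquad
\kappa=\max\left\{1,\frac{E\nu}{1+\mathcal E(\hat\beta_{\mathcal T})}\right\}.
$$
The estimator uses neither quantity.

**Proposition 1.** *For every $\beta$ and every source distribution,*
$$
\mathcal E(\hat\beta_{\rm s})\le\mathcal E(\hat\beta_{\mathcal T})+\epsilon,\qquad
\mathcal E(\hat\beta_{\rm s})^{1/2}\le\mathcal E_{\mathcal S}^{1/2}+C(\kappa L)^{1/2}.
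$$

*Correction step.* Call $(h,\gamma)$ a *witness* if $h:\mathbb R^d\to[-1,1]$ is measurable, $\gamma\in(0,1]$, and
$$
E_\theta h(y)-\int h\,dm\ge\gamma\quad\text{for all }\theta\in\mathbb R^d .\tag{4}
$$
A witness separates $m$ from all Gaussian mixtures. Let $U_th(y)=E\{h(y_t)\mid y_0=y\}$ for the diffusion
$$
dy_t=-r(y_t)\,dt+\sqrt2\,dB_t ,
$$
where $B_t$ is standard Brownian motion. Its stationary density is $m$. With $R=8D/\gamma$, define
$$
g(y)=\nabla\int_0^{R^2/2}U_th(y)\,dt+\frac{3y}{c_1(R^2+\|y\|^2)^{1/2}},\tag{5}
$$
taking the gradient to be zero where it does not exist.

**Proposition 2.** *For any witness, $\sup_y\|g(y)\|\le16D/\gamma$, and $E_\theta\langle g(y),\theta-\mu(y)\rangle\ge\gamma/2$ for all $\theta$.*

The shrink-and-correct estimator is
$$
\hat\beta_{\rm sc}=\hat\beta_{\rm s}+\frac{4\rho}{\gamma}X^\top(XX^\top)^{-1}A^{-1}g(y),\qquad
\rho=\frac{a_0\gamma^4}{10^4D^2},\tag{6}
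$$
where $\hat\beta_{\rm s}$ is computed with $\epsilon=\rho$.

**Theorem 1.** *For every design and penalty as in Section 2.1, the following hold.*

*(i) If $m$ is a Gaussian mixture, every safe estimator $\tilde\beta$ satisfies $X\tilde\beta=X\hat\beta_{\mathcal T}$ almost surely.*

*(ii) If $m$ is not a Gaussian mixture, a witness exists. For any witness, every $\beta$ and every source distribution,*
$$
\mathcal E(\hat\beta_{\rm sc})\le\mathcal E(\hat\beta_{\mathcal T})-\rho,\qquad
\mathcal E(\hat\beta_{\rm sc})^{1/2}\le\mathcal E_{\mathcal S}^{1/2}+C\left\{\kappa\log\frac{2KD}{a_0\gamma}\right\}^{1/2}.
$$

Ridge regression falls under (i), so it allows no safe transfer. In case (i) the fit $\mu=y+\nabla\log m$ is real analytic. Hence (ii) applies whenever the fit vanishes on a nonempty open set without vanishing identically. This includes the Lasso, the elastic net, the group Lasso, SLOPE and nuclear norm penalization, for every design and all positive tuning parameters.

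### 3.2 Rationale for the construction

The numerator in (3) is a lower confidence bound for $\langle\mu-\theta,f_{\hat k}\rangle_A$. The shrinkage step thus moves toward the source no farther than the data can justify. It increases the loss only when the confidence bound fails. The expected damage can be reduced to $\epsilon$ at a cost of order $\log(1/\epsilon)$ in the oracle inequality.

To remove that damage, it suffices to find a very small improvement on $\hat\beta_{\mathcal T}$ that is uniform in $\beta$. Proposition 2 provides one: the bounded vector $g$ points from the fit toward the truth on average, whatever the truth is. The first term of (5) converts the witness into such a direction. The second term handles large $y$, from which the diffusion has not had time to mix.

The correction has squared $H$-norm at most $\rho/2$, and the substantial gain comes from the closed-form step (3). A user who accepts an excess error of, say, $p^{-10}$ can omit the correction and rely on Proposition 1.

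### 3.3 The cost of safety

Theorem 1 is useful when $\gamma$ is not too small. The proof of the next result gives explicit witnesses. Let $\alpha=P_0(\mu\ne0)$ be the probability of a nonzero fit under pure noise.

**Theorem 2.** *A witness and constants in (1) can be chosen as follows.*

*(i) If $\mathrm{pen}(b)=\lambda\|b\|_1$ with $\lambda>0$, and $\max_j\|x_j\|=1$, then*
$$
\log(D/\gamma)\le C\{\lambda^2+\lambda^{-2}\log^2(2p)\}.
$$
*(ii) If $\mathrm{pen}$ is any norm and $\alpha\le1/3$, then $\log(D/\gamma)\le C\log(d/\alpha)$.*

The condition $\alpha\le1/3$ says that the penalty exceeds the noise level, as is customary. The term $\log(1/\alpha)$ is necessary.

**Theorem 3.** *Let $\mathrm{pen}$ be a norm, $\alpha\le1/2$ and $A=I$. If $\|X\beta\|^2=\log(1/\alpha)$, every safe estimator satisfies*
$$
\mathcal E(\tilde\beta)^{1/2}\ge\{\log(1/\alpha)\}^{1/2}-\sqrt2 .
$$
*This holds for every source distribution, including the one for which $b_1=\beta$.*

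For the Lasso, let $\varphi_X$ be the largest squared spectral norm of a submatrix formed from at most $d$ columns of $X$.

**Corollary 1.** *Consider the Lasso with $\max_j\|x_j\|=1$, $A=I$ and $\lambda=c_\lambda\{2\log(2p)\}^{1/2}$, where $c_\lambda>0$. With $C$ depending only on $c_\lambda$, for every $\beta$ and every source distribution,*
$$
\mathcal E(\hat\beta_{\rm sc})\le\mathcal E(\hat\beta_{\mathcal T})-(2p)^{-C},\qquad
\mathcal E(\hat\beta_{\rm sc})^{1/2}\le\mathcal E_{\mathcal S}^{1/2}+C\{\kappa\log(2pK)\}^{1/2}.
$$
*Moreover, $\kappa\le8\log(4p)$. If $c_\lambda>1$, then also*
$$
\kappa\le\max\left\{1,\frac{\varphi_X}{(c_\lambda-1)^2\log(2p)}\right\},\qquad \alpha\le\tfrac12(2p)^{1-c_\lambda^2}.
$$

Suppose the design is obtained by rescaling independent Gaussian rows whose covariance has eigenvalues bounded above and below. A union bound over submatrices gives $\varphi_X\le C\log(2p)$ with high probability. For $c_\lambda>1$, the factor $\kappa$ is then bounded uniformly over all $\beta$, sparse or not. With polynomially many sources, Corollary 1 and Theorem 3 show that the worst-case cost of exact safety is of order $\log p$.

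By comparison, with an orthonormal design the Lasso's error on $s$ large coefficients is about $s(1+\lambda^2)$. An accurate source therefore gives a safe improvement by a factor of order $s$.

### 3.4 Connections with admissibility and aggregation

The inadmissibility of nonanalytic estimators follows from the complete class theory of Brown (1971), who also linked admissibility to diffusions. That theory does not by itself give a dominating estimator or a uniform gap. Shao and Strawderman (1994) found an explicit improvement for the positive-part James–Stein rule. Gribonval (2011) showed that posterior means are penalized least squares estimators. Part (i) of Theorem 1 is the classical uniqueness argument for Bayes rules. Our contribution is part (ii) and its quantitative form.

Chatterjee (2014) and Chen, Guntuboyina and Zhang (2017) proved that convex constrained or penalized estimators cannot be improved everywhere by more than a universal factor. This is consistent with our results, where the large gain occurs near the sources. Stein-type modifications of the Lasso appear in Saleh and Raheem (2015). We know of no earlier finite-sample dominance theorem for the Lasso that covers every design.

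Aggregation bounds for projection and affine estimators (Leung and Barron, 2006; Bellec, 2018) carry a positive remainder against every candidate, including the baseline. Bellec and Zhang (2021) computed the variance of Stein's risk estimate for nonlinear estimators. The width (2) comes from an exponential counterpart of their formula.

## 4 Extensions

### 4.1 Competing with arbitrary transfer procedures

Many procedures adjust a source estimate using the target data. We can admit them as candidates through Gaussian sample cloning (Nemirovski, 2000), while the safety benchmark continues to use all the data.

Fix $\eta\in(0,1]$, draw an independent $W\sim N(0,I_n)$, and put $\tau^2=1+1/\eta$. Let $b_1,\dots,b_K$ be any measurable functions of the source data and $Y'=Y+\sqrt\eta\,W$. Let $y''$ be the projection of $Y-W/\sqrt\eta$ on the column space. Make three changes in (2)–(3):

1. Choose $\hat k$ using $y''$ in place of $y$.
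2. Replace $r$ by $y''-\mu(y)$.
3. Replace $L$ by $L_\eta=2\tau^2\log(40Kd^3\tau^2/\rho)$.

The quantities $\mu$, $\nu$ and $g$ are still computed from $y$. Denote the resulting version of (6) by $\hat\beta_{\rm sc}^\dagger$.

**Theorem 4.** *For any witness, every $\beta$ and every source distribution,*
$$
\mathcal E(\hat\beta_{\rm sc}^\dagger)\le\mathcal E(\hat\beta_{\mathcal T})-\rho,\qquad
\mathcal E(\hat\beta_{\rm sc}^\dagger)^{1/2}\le\mathcal E_{\mathcal S}^{1/2}+C(\kappa L_\eta)^{1/2}.
$$

Thus any transfer procedure can be made safe. The cost is the displayed remainder and an inflation of the noise variance seen by that procedure from $1$ to $1+\eta$.

**Corollary 2.** *In the setting of Corollary 1, let $b_k^0$ be an external estimate of a source coefficient $\beta_k$. Take $\eta=1$. Obtain $b_k$ by adding to $b_k^0$ the Lasso coefficients for the response $Y'-Xb_k^0$, with penalty level $2\{\log(2p)\}^{1/2}$. Then $\hat\beta_{\rm sc}^\dagger$ strictly dominates the target-only Lasso, and*
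$$
\mathcal E(\hat\beta_{\rm sc}^\dagger)\le C\min_k\left[E\|X(b_k^0-\beta_k)\|^2+\{\log(2p)\}^{1/2}\|\beta_k-\beta\|_1\right]+C\kappa\log(2pK).
$$

In the usual scaling, with columns of norm $\sqrt n$ and error divided by $n$, the bracket is the source's own error plus $\|\beta_k-\beta\|_1(\log p/n)^{1/2}$. This is the form of the minimax transfer rate of Li, Cai and Li (2022) for contrasts of size at least $(\log p/n)^{1/2}$. For smaller contrasts and very large source samples, their rate falls below $\log p/n$. Theorem 3 shows that no safe estimator can attain it there when $c_\lambda>1$.

### 4.2 Out-of-sample and coefficient error when $p>n$

Now let $H$ be positive definite while $X$ has a null space. The risk difference between two estimators is affine in $\beta$ along that null space. Safety over all of $\mathbb R^p$ therefore forces $E\langle\tilde\beta-\hat\beta_{\mathcal T},v\rangle_H=0$ whenever $Xv=0$. To borrow information in these directions, we restrict attention to sparse $\beta$.

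**Condition 1.** For some $s\in\{1,\dots,p\}$, $h_0\in(0,1]$ and $\omega\le1/2$, we have $H\succeq h_0I$ and
$$
|u^\top(H-X^\top X)v|\le\omega\|u\|_H\|v\|_H\quad\text{for all $2s$-sparse }u,v .
$$

This is a restricted isometry condition. For the Gaussian designs above, with $H$ the population Gram matrix and $n\ge Cs\log(2p)$, it holds with high probability with $\omega$ of order $(s\log p/n)^{1/2}$. Then $\mathcal E$ is the out-of-sample prediction error. For isotropic designs it is the mean squared error of the coefficients.

**Theorem 5.** *Consider the Lasso of Corollary 1 under Condition 1, with one external $s$-sparse candidate $b$. There is an estimator $\tilde\beta$ such that, for every $s$-sparse $\beta$ and every distribution of $b$, we have $\mathcal E(\tilde\beta)<\mathcal E(\hat\beta_{\mathcal T})$ and*
$$
\left[E\,\|\tilde\beta-\beta\|_H^2\,1\{\|\hat\beta_{\mathcal T}\|_0\le s\}\right]^{1/2}\le\mathcal E_{\mathcal S}^{1/2}+C\{(\kappa+\omega^2s)\log(2p)\}^{1/2}.
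$$
*Here $\kappa$ is computed with the prediction error, and $C$ depends only on $c_\lambda$ and $h_0$.*

The safety statement is unconditional. The oracle inequality covers the event that the Lasso selects at most $s$ variables. Its additional term is $o(s\log p)$ when $\omega\to0$.

## 5 Discussion

Exact safety is compatible with large gains from transfer in high dimensions. For convex penalized least squares, it is possible precisely when the target estimator is not a posterior mean.

The results have limits. They use Gaussian noise with known variance and a penalty chosen independently of $Y$, so they do not cover a cross-validated baseline or generalized linear models. The constants are conservative, and we have not studied numerical performance. We do not know whether the factor $\kappa$ is necessary for badly conditioned designs, or whether Theorem 2(i) can be improved for small $\lambda$.

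## References

Barbour, A. D. (1990). Stein's method for diffusion approximations. *Probab. Theory Related Fields* 84.

Bellec, P. C. (2018). Optimal bounds for aggregation of affine estimators. *Ann. Statist.* 46.

Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49.

Brown, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. *Ann. Math. Statist.* 42.

Brown, L. D. (1988). The differential inequality of a statistical estimation problem. In *Statistical Decision Theory and Related Topics IV*.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24.

Chatterjee, S. (2014). A new perspective on least squares under convex constraint. *Ann. Statist.* 42.

Chen, X., Guntuboyina, A. and Zhang, Y. (2017). A note on the approximate admissibility of regularized estimators in the Gaussian sequence model. arXiv:1703.00542.

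Green, E. J. and Strawderman, W. E. (1991). A James–Stein type estimator for combining unbiased and possibly biased estimators. *J. Amer. Statist. Assoc.* 86.

Gribonval, R. (2011). Should penalized least squares regression be interpreted as maximum a posteriori estimation? *IEEE Trans. Signal Process.* 59.

Jing, W., Chen, X., Duan, Y., Wang, K. and Zhang, Y. (2026). Tuning-free covariance-aware sequential shrinkage for multi-source estimation. arXiv:2606.30615.

Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* 52.

Li, S., Cai, T. and Duan, R. (2023). Targeting underrepresented populations in precision medicine: a federated transfer learning approach. *Ann. Appl. Stat.* 17.

Li, S., Cai, T. T. and Li, H. (2022). Transfer learning for high-dimensional linear regression: prediction, estimation and minimax optimality. *J. R. Stat. Soc. B* 84.

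Lindvall, T. and Rogers, L. C. G. (1986). Coupling of multidimensional diffusions by reflection. *Ann. Probab.* 14.

Moreau, J.-J. (1965). Proximité et dualité dans un espace hilbertien. *Bull. Soc. Math. France* 93.

Nemirovski, A. (2000). Topics in non-parametric statistics. *Lecture Notes in Math.* 1738.

Ramer, R. (1974). On nonlinear transformations of Gaussian measures. *J. Funct. Anal.* 15.

Saleh, A. K. M. E. and Raheem, E. (2015). Improved LASSO. arXiv:1503.05160.

Shao, P. Y.-S. and Strawderman, W. E. (1994). Improving on the James–Stein positive-part estimator. *Ann. Statist.* 22.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9.

Tian, Y. and Feng, Y. (2023). Transfer learning under high-dimensional generalized linear models. *J. Amer. Statist. Assoc.* 118.

Tibshirani, R. J. and Taylor, J. (2012). Degrees of freedom in lasso problems. *Ann. Statist.* 40.

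Wang, R. and Lin, X. (2026). Divide-and-shrink: an efficient and heterogeneity-agnostic approach for transfer estimation using summary statistics. arXiv:2606.08981.

Xu, Y., Nakada, R., Zhang, L. and Li, L. (2026). Residual feature integration is sufficient to prevent negative transfer. *ICLR*.

---

# Supplementary Material

## S1 Proofs

### S1.1 Two lemmas for the shrinkage step

The first lemma uses the Gaussian change of variables formula in the manner of Ramer (1974).

**Lemma S1.** *Let $f_1,\dots,f_K$ be 1-Lipschitz functions of $Z\sim N(0,I_d)$, with values in $\mathbb R^d$ and a common Jacobian $J$ that is symmetric and positive semidefinite almost everywhere. Let $L\ge1$, $\nu=\mathrm{tr}(AJ)$ and $\xi_k=\langle Z,f_k\rangle_A-\nu$, and define $w_k$ by (2). Then the event $\mathcal B=\{|\xi_k|>w_k\text{ for some }k\}$ has probability at most $11Kde^{-L}$.*

*Proof.* Fix $k$, drop it from the notation, and put $V=\|f\|_A^2+2\nu$. For $|t|\le1/2$, the map $z\mapsto z+tAf(z)$ is Lipschitz and injective. The eigenvalues of $AJ$ lie in $[0,1]$, so its Jacobian determinant is positive. The area formula gives
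$$
1\ge\int\phi(z+tAf)\det(I+tAJ)\,dz
=E\exp\left\{-t\langle Z,f\rangle_A-\tfrac{t^2}2\|Af\|^2+\log\det(I+tAJ)\right\}.
$$
We have $\|Af\|\le\|f\|_A$. Also $\log\det(I+tAJ)\ge t\nu-t^2\nu$, because $\log(1+u)\ge u-u^2$ for $|u|\le1/2$. Hence $E\exp(-t\xi-t^2V/2)\le1$. For each fixed $t\in(0,1/2]$, Markov's inequality yields
$$
P(|\xi|>tV/2+L/t)\le2e^{-L}.\tag{S1}
$$

Let $t_*=\{L/(V+4L)\}^{1/2}\le1/2$, and let $t$ be the power of two in $(t_*/2,t_*]$. For this $t$, we have $tV/2+L/t\le w$.

The event $\|Z\|\le\sqrt d+\sqrt{2L}$ has probability at least $1-e^{-L}$. On it, $\|f\|_A$ lies in a fixed interval of length $2\sqrt d+2\sqrt{2L}$, while $0\le\nu\le d$. So $(V+4L)^{1/2}$ lies in a fixed interval with left endpoint at least $2\sqrt L$ and length at most $2\sqrt d+2\sqrt{2L}+\sqrt{2d}$. The ratio of its endpoints is at most $5\sqrt d$. Therefore $t$ takes at most $5d$ fixed values on this event. Sum (S1) over these values and over $k$. ∎

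**Lemma S2.** *Let $u,e$ be vectors in an inner product space and $z\in\mathbb R$. Put $\hat a=[(\langle u,e\rangle-z)/\|e\|^2]_0^1$, and $\psi(t)=\min(2t,2t^2/\|e\|^2)$ for $t\ge0$. If $e=0$, put $\hat a=0$ and $\psi(t)=2t$. Then*
$$
\|u-\hat ae\|^2+\tfrac12\hat a^2\|e\|^2\le\|u\|^2+\psi(z_-),\qquad
\|u-\hat ae\|^2\le\|u-e\|^2+\psi(z_+),
$$
*where $z_+$ and $z_-$ are the positive and negative parts of $z$.*

*Proof.* The value $\hat a$ minimizes the quadratic $\|u-ae\|^2+2az$ on $[0,1]$. Thus, for every $a\in[0,1]$,
$$
\|u-\hat ae\|^2+(\hat a-a)^2\|e\|^2\le\|u-ae\|^2+2(a-\hat a)z .
$$
Take $a=0$ and $a=1$, and use $2vt-v^2\|e\|^2/2\le\psi(t)$ for $v\in[0,1]$. ∎

We will use that $\psi$ is nondecreasing and that $\psi(ct)\le c^2\psi(t)$ for $c\ge1$.

### S1.2 Proof of Proposition 1

Apply Lemma S1 conditionally on the sources, and put $\Xi=2(\|Z\|+d)^21_{\mathcal B}$. Since $E\|Z\|^4\le3d^2$, the Cauchy–Schwarz inequality gives
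$$
E\Xi\le 36\,d^{5/2}K^{1/2}e^{-L/2}\le\epsilon .
$$
Write $f,\xi,w$ for the quantities with index $\hat k$, and let $u=\mu-\theta=Z-r$. The numerator in (3) equals $\langle u,f\rangle_A-z$, where $z=\xi+w$. We apply Lemma S2 with $e=f$ and the inner product $\langle\cdot,\cdot\rangle_A$.

We have $|\xi|\le\|Z\|\|f\|_A+d$. Treating $\|f\|_A\ge1$ and $\|f\|_A<1$ separately shows that $\psi(|\xi|)\le2(\|Z\|+d)^2$. Off $\mathcal B$ we have $0\le z\le2w$. Consequently $\psi(z_-)\le\Xi$ and $\psi(z_+)\le4\psi(w)+4\Xi$.

The first inequality of Lemma S2 now reads
$$
\|u-\hat af\|_A^2+\tfrac12\hat a^2\|f\|_A^2\le\|u\|_A^2+\Xi .\tag{S2}
$$
Taking expectations proves the first claim.

Let $B_k=\|Xb_k-\theta\|_A$. Since $w\le C\max(\sqrt L\|f\|_A,\sqrt{L\nu},L)$, the second inequality of Lemma S2 gives
$$
\|u-\hat af\|_A^2\le B_{\hat k}^2+CL+C\min\left(\sqrt{L\nu},\frac{L\nu}{\|f\|_A^2}\right)+4\Xi .\tag{S3}
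$$
Set $\ell=E\|u\|_A$, $\zeta=|\|u\|_A-\ell|$ and $G=\sqrt{L\nu}/(1+\ell)$. As $\|u\|_A$ is 1-Lipschitz in $Z$, the Gaussian Poincaré inequality gives $E\zeta^2\le1$. Hence $1+\mathcal E(\hat\beta_{\mathcal T})\le2(1+\ell)^2$, and $EG^2\le2\kappa L$.

If $\|f\|_A\ge(1+\ell)/2$, the minimum in (S3) is at most $4G^2$. Otherwise, the inequality $\ell\le\|f\|_A+B_{\hat k}+\zeta$ implies $1+\ell\le2(B_{\hat k}+\zeta+1)$, and the minimum is at most $2G(B_{\hat k}+\zeta+1)$. In both cases,
$$
\|u-\hat af\|_A\le B_{\hat k}+C(\sqrt L+G+\zeta)+2\sqrt\Xi .\tag{S4}
$$

Let $k_*$ minimize $B_k$, and put
$$
\chi=\max_k\frac{\langle Z,X(b_k-b_{k_*})\rangle_A}{\|X(b_k-b_{k_*})\|_A},
$$
with $0/0=0$. The definition of $\hat k$ gives $B_{\hat k}^2-B_{k_*}^2\le2\chi(B_{\hat k}+B_{k_*})$. Hence $B_{\hat k}\le B_{k_*}+2\chi$. Given the sources, $\chi$ is a maximum of $K$ centered normal variables with variances at most one, so $E\chi^2\le C\log(2K)\le CL$. Minkowski's inequality applied to (S4) proves the second claim. ∎

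### S1.3 Proof of Proposition 2

The first term of (5) is a truncated solution of a Stein equation, as in the generator method of Barbour (1990). The semigroup $U_t$ is symmetric on $L^2(m)$, with Dirichlet form $\int\langle\nabla u,\nabla v\rangle\,dm$.

We first bound its Lipschitz constant. Couple copies of the diffusion from $y$ and $y'$ by reflection (Lindvall and Rogers, 1986). Since $r$ is monotone, their distance until they meet is at most $\|y-y'\|$ plus $2\sqrt2$ times a standard Brownian motion. The probability that they have not met by time $t$ is thus at most $\|y-y'\|/(2\sqrt{\pi t})$. Therefore
$$
|U_th(y)-U_th(y')|\le\|y-y'\|/\sqrt{2t}.\tag{S5}
$$
Let $T=R^2/2$ and $v=\int_0^TU_th\,dt$. By (S5), $\|\nabla v\|\le R$. Hence $\|g\|\le R+3/c_1\le2R$, which is the first claim.

Convexity and (1) give
$$
\langle y,r(y)\rangle\ge M(y)-M(0)\ge c_1\|y\|-c_2 .\tag{S6}
$$
Integration by parts gives $\int\langle y,r\rangle\,dm=d$, so $\int\|y\|\,dm\le D$. By stationarity and (S5),
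$$
\left|U_Th(y)-\int h\,dm\right|\le\min(2,\|y\|/R)+D/R .\tag{S7}
$$

The generator of $U_t$ maps $v$ to $U_Th-h$. Thus
$$
\int\langle\nabla v,\nabla u\rangle\,dm=\int(h-U_Th)\,u\,dm
$$
for compactly supported $u\in C^1$. Since $\nabla v$ and $h$ are bounded, a cutoff argument extends this identity to all $u\in C^1$ with $u,\nabla u\in L^1(m)$. Take $u(y)=\phi(y-\theta)/m(y)$, for which $\nabla u=u\cdot(\theta-\mu)$. Using (4) and (S7), we obtain
$$
E_\theta\langle\nabla v,\theta-\mu\rangle=E_\theta(h-U_Th)\ge\gamma-D/R-E_\theta\min(2,\|y\|/R).\tag{S8}
$$

Let $g_2$ be the second term of (5). Stein's identity gives $E_\theta\langle g_2,\theta-\mu\rangle=E_\theta(\langle g_2,r\rangle-\mathrm{div}\,g_2)$. By (S6),
$$
\langle g_2,r\rangle-\mathrm{div}\,g_2\ge\frac{3(\|y\|-D)}{(R^2+\|y\|^2)^{1/2}}\ge\min(2,\|y\|/R)-3D/R .
$$
The last step uses $3t/(1+t^2)^{1/2}\ge\min(2,t)$ for $t\ge0$. Adding this to (S8) gives $E_\theta\langle g,\theta-\mu\rangle\ge\gamma-4D/R=\gamma/2$. ∎

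### S1.4 Proof of Theorem 1

(i) Let $m=\pi*\phi$. Fix a source distribution, and draw $\theta\sim\pi$ independently of the sources and the noise. Then $E(Z\mid y)=-\nabla\log m=r$. The sources and the component of $Y$ outside the column space are independent of $(\theta,y)$. Hence $\mu-\theta=Z-E(Z\mid y)$ is square integrable and has conditional mean zero given all the data. Under this joint law,
$$
E\|X\tilde\beta-\theta\|_A^2=E\|\mu-\theta\|_A^2+E\|X\tilde\beta-\mu\|_A^2 .
$$
Safety forces the last term to vanish.

(ii) The Gaussian mixtures form a convex subset of $L^1(\mathbb R^d)$. This subset is closed. Indeed, if $\pi_j*\phi$ converges in $L^1$, then $(\pi_j)$ is tight, and any weak limit point $\pi$ identifies the limit as $\pi*\phi$. The Hahn–Banach theorem therefore separates $m$ strictly from this subset by a bounded function. Rescaling that function gives a witness.

Put $\tilde g=(4\rho/\gamma)A^{-1}g$ and $u=\mu-\theta$. Proposition 2 and (6) give
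$$
E\langle\tilde g,u\rangle_A\le-2\rho,\qquad \|\tilde g\|_A^2\le\frac{4096\rho^2D^2}{a_0\gamma^4}\le\frac\rho2 .\tag{S9}
$$
The loss of $\hat\beta_{\rm sc}$ is $\|u-\hat af+\tilde g\|_A^2$. Since $-2\hat a\langle\tilde g,f\rangle_A\le\tfrac12\hat a^2\|f\|_A^2+2\|\tilde g\|_A^2$, inequality (S2) implies
$$
\|u-\hat af+\tilde g\|_A^2\le\|u\|_A^2+2\langle\tilde g,u\rangle_A+3\|\tilde g\|_A^2+\Xi .\tag{S10}
$$
The last three terms have total expectation at most $-4\rho+3\rho/2+\rho\le-\rho$.

The oracle inequality follows from Proposition 1, the bound $\|\tilde g\|_A\le1$, and $L\le C\log\{2KD/(a_0\gamma)\}$. ∎

### S1.5 Proof of Theorem 2

We construct witnesses by polynomial extrapolation. Gaussian probabilities of a moving set extrapolate accurately, and we exhibit sets whose $m$-probabilities do not.

**Lemma S3.** *Let $(S_t)_{t\in[-1,1]}$ be Borel sets, and let $0<\Delta\le1\le\Lambda$. Suppose that, for each $\theta$, the function $t\mapsto P_\theta(S_t)$ extends to an entire function bounded by $\Lambda$ on $|t|\le6$. Suppose that an entire function $F$, with the same bound, satisfies*
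$$
F(t)=m(S_t)\ \text{ for }t\in[0,1],\qquad |F(-1)-m(S_{-1})|\ge\Delta .
$$
*Then there is a witness with $\log(1/\gamma)\le C\log(4\Lambda/\Delta)$.*

*Proof.* Let $N=\lceil\log_2(4\Lambda/\Delta)\rceil$ and $t_i=i/N$ for $0\le i<N$. Let $l_i$ be the Lagrange weights for extrapolating from these nodes to $-1$. Then
$$
\sum_i|l_i|\le\sum_i\frac{(2N)^{N-1}}{i!\,(N-1-i)!}\le(4e)^N .
$$
Let $G$ be any of the entire functions in the statement. It is real on the real line, and Cauchy's estimate gives $|G^{(N)}|/N!\le\Lambda5^{-N}$ on $[-1,1]$. The interpolation remainder formula yields
$$
\Big|G(-1)-\sum_il_iG(t_i)\Big|\le\Lambda(2/5)^N\le\Delta/4 .
$$
Thus $\bar h=1_{S_{-1}}-\sum_il_i1_{S_{t_i}}$ satisfies $|E_\theta\bar h|\le\Delta/4$ for all $\theta$, while $|\int\bar h\,dm|\ge3\Delta/4$. For the appropriate sign, $h=\pm\bar h/\{1+(4e)^N\}$ is a witness with $\gamma=\Delta/[2\{1+(4e)^N\}]$. ∎

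When $\mathrm{pen}$ is a norm, let
$$
\Omega=\{v\in\mathbb R^d:\langle v,Xb\rangle\le\mathrm{pen}(b)\text{ for all }b\}.
$$
This set is compact and convex. By duality, $M(y)=\max_{v\in\Omega}(\langle y,v\rangle-\|v\|^2/2)$, and $r$ is the projection onto $\Omega$. Therefore $\alpha=P_0(\Omega^c)$, and
$$
m(y)=\phi(y)\,e^{\mathrm{dist}(y,\Omega)^2/2}/N_0\tag{S11}
$$
for a constant $N_0\ge1$. If $\Omega$ contains the centered ball of radius $c_1\le1$, then (1) holds with $c_2=1/2$.

*Part (i).* Here $\Omega=\{v:\max_j|\langle x_j,v\rangle|\le\lambda\}$. We may take $c_1=\min(1,\lambda)$, so $\log D\le\log(2p)+\lambda^{-2}$.

By (S11), $m(\Omega^c)\ge P_0(\Omega^c)\ge2\bar\Phi(\lambda)$. Every point outside $\Omega$ projects onto its boundary. Hence, for some signed column $x=\pm x_j$, the set $S=\{y:\langle x,r(y)\rangle=\lambda\}$ has mass
$$
q=m(S)\ge\bar\Phi(\lambda)/p .
$$
For $y\in S$, the vector $x$ is an outer normal to $\Omega$ at $r(y)$. Thus $r(y+tx)=r(y)$ and $M(y+tx)=M(y)+\lambda t$ for all $t\ge0$. It follows that $m(S+tx)=qe^{-\lambda t}$ for $t\ge0$.

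Put $l=\lambda^{-1}\log(2/q)$, $S_t=S+tlx$ and $F(t)=q(q/2)^t$. Then $F(t)=m(S_t)$ on $[0,1]$. However, $F(-1)=2$ and $m(S_{-1})\le1$, so we may take $\Delta=1$.

The function $P_\theta(S_t)=\int_S\phi(y+tlx-\theta)\,dy$ is entire, with modulus at most $\exp\{l^2(\mathrm{Im}\,t)^2/2\}$. Also $|F|\le(2/q)^6$ on $|t|\le6$. Lemma S3 gives
$$
\log(1/\gamma)\le C\{l^2+\log(2/q)\}.
$$
Finally, $\log(2/q)\le C\{\lambda^2+\log(2p)\}$ and $2\log(2p)\le\lambda^2+\lambda^{-2}\log^2(2p)$. This proves (i).

*Part (ii).* Define $z_\alpha$ by $\bar\Phi(z_\alpha)=\alpha$, so $z_\alpha>0.43$. Every half-space containing $\Omega$ has Gaussian measure at least $1-\alpha$. Hence $\Omega$ contains the centered ball of radius $c_1=0.4$, and $D\le4d$.

The Gaussian isoperimetric inequality gives
$$
P\{\mathrm{dist}(Z,\Omega)>t\}\le\bar\Phi(z_\alpha+t),\qquad t\ge0 .\tag{S12}
$$
Therefore $N_0\le1+\int_0^\infty te^{t^2/2}\bar\Phi(z_\alpha+t)\,dt\le1+z_\alpha^{-2}\le7$.

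We next find Gaussian mass just outside $\Omega$. Let $\Psi(t)=P_0(t\Omega)$, $\delta=\alpha/(4d)$ and $t_1=10\sqrt d/\alpha$. A change of variables and Markov's inequality give, respectively,
$$
\Psi(1+\delta)\le(1+\delta)^d(1-\alpha)\le1-\alpha/2,\qquad \Psi(t_1)\ge1-\alpha/4 .
$$
By Prékopa's theorem, $\log\Psi$ is concave. Hence $\log\Psi(1+\delta)-\log\Psi(1+\delta/2)\ge\delta\alpha/(8t_1)$. Since $\Psi(1+\delta/2)\ge2/3$, the shell $(1+\delta)\Omega\setminus(1+\delta/2)\Omega$ has Gaussian measure at least
$$
q=\alpha^3/(480\,d^{3/2}).
$$
Every point of this shell is at distance at least $\delta/5$ from $\Omega$.

Let $R_0=\sqrt d+\{2\log(2/q)\}^{1/2}$, so that $P(\|Z\|>R_0)\le q/2$. Define
$$
S=\Omega\cap\{\|y\|\le R_0\},\qquad S_t=(1-\delta t)S,\qquad F(t)=P_0(S_t)/N_0 .
$$
For $t\in[0,1]$ we have $S_t\subset\Omega$, so $F(t)=m(S_t)$. The set $S_{-1}$ contains the part of the shell within radius $R_0$. By (S11),
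$$
m(S_{-1})-F(-1)\ge\frac17\cdot\frac{\delta^2}{50}\cdot\frac q2=:\Delta .
$$

It remains to bound the extensions. With $z=1-\delta t$, we have $P_\theta(S_t)=z^d\int_S\phi(zy-\theta)\,dy$, which is entire. For $|t|\le6$, we have $\mathrm{Re}\,z\ge1/2$ and $|\mathrm{Im}\,z|\le6\delta$. The modulus is therefore at most
$$
\left(\frac{|z|}{\mathrm{Re}\,z}\right)^de^{(\mathrm{Im}\,z)^2R_0^2/2}\,P_\theta\{(\mathrm{Re}\,z)S\}\le\exp\{18\delta^2(4d+R_0^2)\}\le C .
$$
Lemma S3 gives $\log(1/\gamma)\le C\log(d/\alpha)$. ∎

### S1.6 Proofs of Theorem 3 and Corollary 1

*Theorem 3.* We follow the constrained risk argument of Brown and Low (1996). Inequality (S12) holds for any $\alpha$, and $\bar\Phi(z_\alpha+t)\le\alpha e^{-t^2/2}$ when $\alpha\le1/2$. Thus $E_0\|\mu\|^2=E\,\mathrm{dist}(Z,\Omega)^2\le2\alpha$.

Fix the source distribution. Safety at the origin gives $E_0\|X\tilde\beta\|^2\le2\alpha$. The likelihood ratio of $\theta=X\beta$ against $0$ has second moment $e^{\|\theta\|^2}=1/\alpha$. By Cauchy–Schwarz, $E_\theta\|X\tilde\beta\|\le\sqrt2$. Hence $\mathcal E(\tilde\beta)^{1/2}\ge\|\theta\|-\sqrt2$. ∎

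*Corollary 1.* The two risk bounds follow from Theorems 1 and 2(i). The bound on $\alpha$ follows from $\alpha\le pe^{-\lambda^2/2}$.

For almost every $y$, the matrix $J$ is the orthogonal projection onto the span of $\{x_j:|\langle x_j,r\rangle|=\lambda\}$, and this span contains $\mu$ (Tibshirani and Taylor, 2012). Let $\hat I$ index a basis chosen from these columns, so that $|\hat I|=\nu$.

For $I\subset\{1,\dots,p\}$, let $\Pi_I$ be the projection onto the span of $\theta$ and $\{x_j:j\in I\}$. Then
$$
\sum_I(4p)^{-|I|-1}Ee^{\|\Pi_IZ\|^2/4}\le\sum_{k\ge0}p^k(4p)^{-k-1}2^{(k+1)/2}\le1 .
$$
Jensen's inequality gives $E\|\Pi_{\hat I}Z\|^2\le4(E\nu+1)\log(4p)$. By Stein's identity and Cauchy–Schwarz,
$$
(E\nu)^2=(E\langle Z,\mu-\theta\rangle)^2\le4(E\nu+1)\log(4p)\,\mathcal E(\hat\beta_{\mathcal T}).
$$
Thus either $E\nu\le1$ or $E\nu\le8\log(4p)\,\mathcal E(\hat\beta_{\mathcal T})$. In both cases $\kappa\le8\log(4p)$.

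Now let $\lambda_0=\{2\log(2p)\}^{1/2}$. The set $\{v:\|X^\top v\|_\infty\le\lambda_0\}$ has Gaussian measure at least $1/2$. Projecting $Z$ onto it and using isoperimetry, we can write
$$
Z=Z_1+Z_2,\qquad \|X^\top Z_1\|_\infty\le\lambda_0,\qquad E\|Z_2\|^2\le1/2 .\tag{S13}
$$
Suppose $c_\lambda>1$. Since $r=Z-(\mu-\theta)$, each $j\in\hat I$ satisfies $|\langle x_j,Z_2-(\mu-\theta)\rangle|\ge\lambda-\lambda_0$. Summing the squares gives
$$
\nu(\lambda-\lambda_0)^2\le2\varphi_X(\|Z_2\|^2+\|\mu-\theta\|^2).
$$
Taking expectations proves the second bound on $\kappa$. ∎

### S1.7 Proofs of Theorem 4 and Corollary 2

*Theorem 4.* The vector $Z''=(y''-\theta)/\tau$ is standard normal and independent of $Y'$ and the sources. If $y'$ is the projection of $Y'$, then $y=(y'+\eta y'')/(1+\eta)$.

Condition on $Y'$ and the sources. The candidates are then fixed, and $f_k/\tau$ has Jacobian $J/\tau^2$ as a function of $Z''$. Apply Lemma S1 to these functions at level $L_\eta/\tau^2$, and multiply by $\tau^2$. Outside an event $\mathcal B$ of probability at most $11Kd\exp(-L_\eta/\tau^2)$, we obtain
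$$
|\langle y''-\theta,f_k\rangle_A-\nu|\le3\{L_\eta(\|f_k\|_A^2+2\nu+4L_\eta)\}^{1/2}\quad\text{for all }k .
$$

Put $\Xi=2\tau^2(\|Z''\|+d)^21_{\mathcal B}$, so that $E\Xi\le\rho$. With this $\Xi$ and $\xi=\langle y''-\theta,f\rangle_A-\nu$, the pointwise inequalities (S2)–(S4) and (S10) hold with $L_\eta$ in place of $L$.

The variables $u$, $\nu$, $\zeta$ and $\tilde g$ are the same functions of $y$ as before. So (S9) holds, $E\zeta^2\le1$, and $EG^2\le2\kappa L_\eta$. Finally, selection based on $y''$ gives $E\chi^2\le C\tau^2\log(2K)\le CL_\eta$. Taking expectations in (S10) and applying Minkowski's inequality to (S4) proves both claims. ∎

*Corollary 2.* Put $\lambda'=\sqrt2\lambda_0$, $\hat v=b_k-b_k^0$ and $v=\beta-\beta_k$. The noise in $y'$ is $N(0,2I_d)$. By (S13) it splits as $Z_1+Z_2$, with $\|X^\top Z_1\|_\infty\le\lambda'$ and $E\|Z_2\|^2\le1$. The optimality of $\hat v$ gives
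$$
\begin{aligned}
\|X(b_k-\beta)\|^2&\le\|X(b_k^0-\beta_k)\|^2+2\langle Z_1+Z_2,X(\hat v-v)\rangle+2\lambda'(\|v\|_1-\|\hat v\|_1)-\|X(\hat v-v)\|^2\\
&\le\|X(b_k^0-\beta_k)\|^2+4\lambda'\|v\|_1+\|Z_2\|^2 .
\end{aligned}
$$
Take expectations and apply Theorems 4 and 2(i). ∎

### S1.8 Proof of Theorem 5

Constants may now depend on $c_\lambda$ and $h_0$. Take the witness of Theorem 2(i), define $\rho$ by (6) with $a_0=h_0/p$, and put
$$
\tilde g=(4\rho/\gamma)H^{-1}X^\top g,\qquad u=\hat\beta_{\mathcal T}-\beta,\qquad e=\hat\beta_{\mathcal T}-b .
$$
Then $\rho\ge(2p)^{-C}$. Since the squared spectral norm of $X$ is at most $p$, both inequalities in (S9) hold in the $H$ inner product.

Let $L=C_1\log(2p)$, with $C_1$ chosen below. Define $f=Xe$, $\nu$, $\xi$ and $w$ with $A=I$. Put
$$
\bar\zeta=\sqrt{2s}+(4s\log p+2L)^{1/2},\qquad \bar u=\sqrt2\{\bar\zeta+2\lambda(s/h_0)^{1/2}\}.
$$
The estimator is $\tilde\beta=\hat\beta_{\mathcal T}-\hat ae+\tilde g$, where
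$$
\hat a=\left[\frac{\nu-\langle r,f\rangle-w-\omega\bar u\|e\|_H}{\|e\|_H^2}\right]_0^1
$$
on the event $\mathcal G=\{\|\hat\beta_{\mathcal T}\|_0\le s\}$. We set $\hat a=0$ off $\mathcal G$ or if $e=0$.

On $\mathcal G$, both $u$ and $e$ are $2s$-sparse. Let $\zeta_s$ be the largest norm of a projection of $Z$ onto the span of at most $2s$ columns. Then
$$
\|Xu\|^2=\langle Z-r,Xu\rangle\le\zeta_s\|Xu\|+\lambda\|u\|_1 .
$$
Condition 1 gives $\|u\|_H\le\sqrt2\|Xu\|$ and $\|u\|_1\le2(s/h_0)^{1/2}\|Xu\|$. Hence
$$
\|u\|_H\le\sqrt2\{\zeta_s+2\lambda(s/h_0)^{1/2}\}\quad\text{on }\mathcal G .
$$
Gaussian concentration and a union bound give $P(\zeta_s>\bar\zeta)\le e^{-L}$. By Lemma S1, the event $\mathcal B=\{|\xi|>w\}\cup\{\zeta_s>\bar\zeta\}$ has probability at most $12de^{-L}$.

On $\mathcal G$, apply Lemma S2 in the $H$ inner product with
$$
z=w+\omega\bar u\|e\|_H+z',\qquad z'=\xi+\langle u,e\rangle_H-\langle Xu,Xe\rangle .
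$$
Off $\mathcal B$, Condition 1 gives $|z'|\le w+\omega\bar u\|e\|_H$. Throughout $\mathcal G$, we have $|z'|\le(3\|Z\|+\bar u)\|e\|_H+d$, because $\zeta_s\le\|Z\|$. With $\Xi=2(3\|Z\|+\bar u+d)^21_{\mathcal B}$, it follows that
$$
\psi(z_-)\le\Xi,\qquad \psi(z_+)\le16\psi(w)+32\omega^2\bar u^2+4\Xi .
$$
Since $\bar u^2\le C\{s\log(2p)+L\}$, Cauchy–Schwarz gives $E\Xi\le\rho$ once $C_1$ is large enough.

The bound on $\psi(z_-)$ gives (S2) in the $H$ norm, with $e$ in place of $f$. This inequality is trivial off $\mathcal G$. Then (S10) and (S9) give $\mathcal E(\tilde\beta)\le\mathcal E(\hat\beta_{\mathcal T})-\rho$.

On $\mathcal G$, the norms $\|f\|$ and $\|e\|_H$ agree within a factor of two, and $\|X(b-\beta)\|\le2\|b-\beta\|_H$. The bound on $\psi(z_+)$ and the argument from (S3) to (S4) therefore yield
$$
\|u-\hat ae\|_H\le\|b-\beta\|_H+C(\sqrt L+G+\zeta+\omega\bar u)+2\sqrt\Xi\quad\text{on }\mathcal G ,
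$$
where $G$ and $\zeta$ are defined as in Section S1.2 with $A=I$. Minkowski's inequality and $\|\tilde g\|_H\le1$ complete the proof. ∎
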